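\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fS}{\mathfrak S}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Mhyp}{\mathcal M_{\mathrm{hyp}}}
\newcommand{\Gammacon}{\Gamma_{\mathcal C^0}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\UConf}{\mathrm{UConf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
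\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Scanning smooth hypersurfaces with half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aumonier proved that the space of smooth hypersurfaces of a given Chern class in a smooth projective complex variety has, in a range of degrees, the integral homology of a space of continuous sections of a projective bundle. We give a short proof from textbook results, without appealing to an h-principle. Up to homotopy and a group action, the two spaces are the boundary and the interior of a single space. The relative homology then vanishes in a range because a closed half-space has no compactly supported cohomology. The range obtained is one degree larger than the original one.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected smooth projective complex variety, and let $\alpha \in \NS(X) \subset H^2(X;\bZ)$. The smooth hypersurfaces $H \subset X$ with $c_1(\cO_X(H)) = \alpha$ form an open subset $\Mhyp^\alpha$ of the Hilbert scheme of $X$. An equation $s$ of such a hypersurface never vanishes together with its derivative. The pair $(s,ds)$ therefore determines, at every point of $X$, a line in the jet bundle $J^1\cO_X = \cO_X \oplus \Omega^1_X$. This defines the \emph{jet map} from $\Mhyp^\alpha$ to a path component $\Gammacon^\alpha(\bP(J^1\cO_X))$ of the space of continuous sections of $\bP(J^1\cO_X)$.

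The purpose of this article is to give a short proof of the main theorem of \cite{Aum23}. In the statement, $d(X,\alpha)$ is the order of jet ampleness shared by all line bundles of class $\alpha$ (Definition~\ref{def:jet-ample}).

\begin{theorem}[See Theorem~\ref{thm:main}]
If $\alpha - c_1(K_X)$ is ample, then the jet map
\[
    \Mhyp^\alpha \lra \Gammacon^\alpha(\bP(J^1\cO_X))
\]
is an isomorphism on $H_i(-;\bZ)$ for all $i < \frac{d(X,\alpha)-1}{2}$.
\end{theorem}

\begin{remark}
The theorem is due to Aumonier, who states it under the same hypothesis with the range $i < \frac{d(X,\alpha)-3}{2}$. The range above is the one he gives for a single linear system in \cite[Corollary~8.1]{Aum25}.
\end{remark}

\subsection{Earlier work}

The proof in \cite{Aum23} rests on the h-principle of \cite{Aum25}, which treats one line bundle at a time. That result is proved by Vassiliev's method \cite{Vas94}, in the form developed by Mostovoy \cite{Mos06,Mos12}. One builds truncated simplicial resolutions for the discriminants in a sequence of larger and larger spaces of sections, constructs morphisms between their spectral sequences, compares the first pages, and concludes with the Stone--Weierstrass theorem. To let the line bundle vary, \cite{Aum23} then uses a comparison theorem for microfibrations, fibrewise suspensions, and an explicit study of two homotopy fibres. The related h-principles of \cite{AD23,DT24,Tos26} also compare simplicial resolutions, the last two working over the whole parameter space at once.

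Here no resolutions are compared and no first page is computed: we only prove that some groups vanish. There are no Gysin maps, no semi-algebraic approximations and no microfibrations.

Several ingredients are borrowed. Studying non-singular sections through duality and the loci of sections with several singular points is Vassiliev's idea. Cutting this process off by a dimension count appears in \cite{Mos12,Tom14}. The resolution by alternating cochains in Lemma~\ref{lem:incl-excl} is that of Goryunov and Mond \cite{GM93}; see \cite{Gor95} for an integral version. Das and Howe \cite{DH22} applied an inclusion--exclusion principle of this kind to the rational cohomology of spaces of smooth hypersurfaces. The description of the Picard space by connections is standard in gauge theory, see for instance \cite{AB83}. Lemma~\ref{lem:principal} is due to Crabb and Sutherland \cite{CS84}, and is also used in \cite{Aum23}. We include proofs of the statements we take from these sources. What appears to be new is the use of half-spaces explained below.

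\subsection{Outline}
Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:moduli} presents $\Mhyp^\alpha$ as a quotient by a Lie group. The theorem is stated in Section~\ref{sec:statement} and proved in Section~\ref{sec:proof}.

\subsection{The strategy of the proof}

Up to group actions, the jet map is the restriction of a map $j \colon V \to \Gamma$. Here $V$ is a contractible manifold of holomorphic sections, and $\Gamma$ is the space of continuous sections of a fixed vector bundle on $X$. Let $\Gamma^\circ \subset \Gamma$ consist of the sections with no zero, and put $V^\circ = j^{-1}(\Gamma^\circ)$. Consider
\[
    \big\{ (v,b,t) \in V \times \Gamma \times [0,\infty) \ \big|\ j(v) + tb \text{ has no zero} \big\},
\]
a one-sided version of the deformation to the normal cone. Its boundary $t=0$ is homotopy equivalent to $V^\circ$, and its interior $t>0$ to $\Gamma^\circ$. So we must show that its homology relative to the boundary vanishes in low degrees.

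We may confine $b$ to a finite-dimensional space. By duality, the question is then about compactly supported cohomology in high degrees. Inclusion--exclusion replaces the condition of having no zero by that of vanishing on a finite set $S \subset X$. If $S$ has few points, jet ampleness lets us solve $j(v)|_S = -tb|_S$ for every $t \geq 0$. For fixed $b$, $S$ and line bundle, the solutions $(v,t)$ then form a closed half-space, which contributes nothing. The sets $S$ with many points contribute nothing in high degrees for dimension reasons.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Jets, line bundles, and compact supports}\label{sec:prelim}

Throughout, $X$ is a connected smooth projective complex variety of dimension $n \geq 1$. Homology is singular homology with integer coefficients. A map is \emph{homology $m$-connected} if it is bijective on $H_i$ for $i<m$ and surjective on $H_m$.

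\subsection{Jets and jet ampleness}

The first jet bundle $J^1\cL$ of a holomorphic line bundle $\cL$ has fibre $\cL/\fm_x^2\cL$ at $x \in X$. It sits in an extension
\begin{equation}\label{eq:jet-sequence}
    0 \lra \Omega^1_X \otimes \cL \lra J^1\cL \lra \cL \lra 0.
\end{equation}
A continuous splitting of this extension identifies $J^1\cL$ with $J^1\cO_X \otimes \cL$ as a topological vector bundle. A connection $\nabla$ with $(0,1)$-part $\bar\partial$ provides a splitting, for which the jet of a holomorphic section $s$ is $(s,\nabla s)$. A \emph{singular point} of $s$ is a zero of its jet, and $s$ is \emph{non-singular} if it has none.

\begin{definition}\label{def:jet-ample}
The bundle $\cL$ is \emph{$d$-jet ample} if $H^0(X,\cL) \to \bigoplus_i \cL/\fm_{x_i}^{k_i}\cL$ is onto whenever the points $x_i$ are distinct and the positive integers $k_i$ have sum $d+1$ (equivalently, at most $d+1$). We let $d(X,\alpha) \geq -1$ be the greatest $d$ for which this holds for every $\cL$ with $c_1(\cL) = \alpha$.
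\end{definition}

We need only two consequences. If $\cL$ is $d$-jet ample and $S \subset X$ has at most $d/2$ points, then $2|S|+1 \leq d+1$, and so:
\begin{enumerate}
    \item[(J1)] the map $H^0(X,\cL) \to \bigoplus_{x \in S} J^1\cL|_x$ is onto;
    \item[(J2)] the sections in its kernel have no common zero outside $S$.
\end{enumerate}

\subsection{The Picard space}

Let $\Pic^\alpha(X)$ be the projective variety of isomorphism classes of line bundles with Chern class $\alpha \in \NS(X)$. A \emph{Poincar\'e bundle} is an algebraic line bundle on $\Pic^\alpha(X) \times X$ whose restriction to each $\{[\cL]\} \times X$ is isomorphic to $\cL$. We recall how to construct both from a single smooth line bundle.

Fix a K\"ahler metric on $X$, a point $x_0 \in X$, and a holomorphic line bundle $\cL_0$ of class $\alpha$. Write $L$ for the underlying smooth bundle, and choose a connection $\nabla$ on it with $(0,1)$-part $\bar\partial$. Let $A$ be the space of purely imaginary harmonic $1$-forms. By Hodge theory, $a \mapsto a^{0,1}$ is an isomorphism $A \cong H^1(X,\cO_X)$, which we use to make $A$ a complex vector space. For $a \in A$, put
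\[
    \nabla_a = \nabla + a, \qquad \cL_a = (L,\ \bar\partial + a^{0,1}).
\]
Let $\Lambda$ be the discrete group of smooth maps $g \colon X \to S^1$ with $g(x_0)=1$ and $g^{-1}dg \in A$. Adding the constants gives a subgroup
\[
    G = \bC^\times \times \Lambda \ \subset\ \cG = \Map(X,\bC^\times)
\]
of the group of all continuous maps. It acts on $A$ by $g \cdot a = a - g^{-1}dg$ and on $L$ by multiplication. The Leibniz rule gives
\begin{equation}\label{eq:gauge}
    \nabla_{g \cdot a}(gs) = g\,\nabla_a s.
\end{equation}

\begin{lemma}\label{lem:picard}
With this notation:
\begin{enumerate}
    \item[(i)] as a topological group, $\cG$ is the product of $G$ and a Banach space;
    \item[(ii)] the map $a \mapsto [\cL_a]$ induces an isomorphism $A/\Lambda \cong \Pic^\alpha(X)$, and $\cP = (A \times L)/\Lambda$ is a Poincar\'e bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $g \mapsto g^{-1}dg$ identifies $\Lambda$ with the lattice of forms in $A$ with periods in $2\pi i\bZ$. Its inverse sends $a$ to $x \mapsto \exp\int_{x_0}^x a$. By the Hodge theorem, this lattice is $H^1(X;2\pi i\bZ) \cong \pi_0(\cG)$. Hence every element of $\cG$ is uniquely of the form $ge^f$, with $g \in G$ and $f \colon X \to \bC$ a continuous function vanishing at $x_0$. This proves (i).

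Up to sign, $a \mapsto [\cL_a \otimes \cL_0^{-1}]$ is the Dolbeault description of the exponential $H^1(X,\cO_X) \to H^1(X,\cO_X^\times)$. The latter has image $\Pic^0(X)$ and kernel the lattice above. As $a^{0,1}$ is complex linear in $a$, the operator $\bar\partial + a^{0,1}$ is integrable on $A \times X$. It makes $A \times L$ a holomorphic line bundle, on which $\Lambda$ acts holomorphically by~\eqref{eq:gauge}. The quotient restricts to $\cL_a$ over $[\cL_a]$, and it is algebraic by GAGA.
\end{proof}

\subsection{Compactly supported cohomology}

We write $H^*_c$ for sheaf cohomology with compact supports on locally compact Hausdorff spaces. The following properties are standard \cite{Bre97,Ive86}.
\begin{enumerate}
    \item[(C1)] Extension by zero from an open subset preserves $H^*_c$. For $T \subset Y$ closed, there are exact sequences
    \[
        H^{q-1}_c(T;\cF) \lra H^q_c(Y \setminus T;\cF) \lra H^q_c(Y;\cF).
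    \]
    \item[(C2)] (Base change and the Leray spectral sequence.) Let $f \colon Y \to Y'$ be continuous. If $H^*_c(f^{-1}(y');\cF)=0$ for every $y' \in Y'$, then $H^*_c(Y;\cF)=0$. If $f$ is proper with finite fibres, then $f_*\cF$ has stalks $\bigoplus_{f(y)=y'} \cF_y$, and $H^*_c(Y';f_*\cF) \cong H^*_c(Y;\cF)$.
    \item[(C3)] If $Y$ is a manifold or a complex analytic space, then $H^q_c(Y;\cF)=0$ for $q > \dim_\bR Y$.
    \item[(C4)] (Poincar\'e--Lefschetz duality.) If $Y$ is an oriented $N$-manifold with boundary, then $H_i(Y,\partial Y) \cong H^{N-i}_c(Y;\bZ)$. In particular, $H^*_c(\bR^k \times [0,\infty);\bZ) = 0$.
\end{enumerate}

Let $\UConf_p(X)$ be the space of $p$-element subsets of $X$, which is a point when $p=0$. We denote by $\bZ^\pm$ the sign local system on it, and also any pullback of that system.

\begin{definition}\label{def:multiple}
Let $Z \subset Y \times X$ be a closed subset, with fibres $Z_y \subset X$. We put
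\[
    Y^\circ = \{ y \in Y \mid Z_y = \varnothing \}, \qquad
    Y_p = \{ (y,S) \in Y \times \UConf_p(X) \mid S \subset Z_y \}.
\]
Thus $Y_0 = Y$, and $Y^\circ$ is open in $Y$ because $X$ is compact.
\end{definition}

\begin{lemma}[Inclusion--exclusion, compare \cite{GM93,Gor95}]\label{lem:incl-excl}
Suppose that $Y$ is locally compact Hausdorff and that every $Z_y$ is finite. If $H^q_c(Y_p;\bZ^\pm)=0$ whenever $p+q=k$, then $H^k_c(Y^\circ;\bZ)=0$.
\end{lemma}

\begin{proof}
Let $Z^p \subset Y \times X^p$ be the $p$-fold fibre product of $Z$ over $Y$. Its projection $\pi_p$ to $Y$ is proper with finite fibres. Let $\cA^p \subset (\pi_p)_*\bZ$ be the subsheaf on which the symmetric group $\fS_p$ acts by the sign. Its stalk at $y$ is the group of alternating functions $(Z_y)^p \to \bZ$. The alternating sums of the maps forgetting a point define a complex
\[
    \bZ_Y = \cA^0 \lra \cA^1 \lra \cA^2 \lra \cdots.
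\]
If $Z_y$ contains a point $z$, then $\varphi \mapsto \varphi(z,-)$ contracts the stalk of this complex at $y$. Otherwise the stalk is $\bZ$ in degree $0$. The complex therefore resolves the extension by zero of $\bZ_{Y^\circ}$. By the hypercohomology spectral sequence, it suffices to show that $H^*_c(Y;\cA^p) \cong H^*_c(Y_p;\bZ^\pm)$.

Factor $\pi_p$ through the quotient map $\rho \colon Z^p \to Z^p/\fS_p$. Then $\cA^p$ is the pushforward to $Y$ of the alternating part of $\rho_*\bZ$. That sheaf is $\bZ^\pm$ on the open subset $Y_p \subset Z^p/\fS_p$. Its other stalks are zero, since an alternating integer-valued function vanishes on tuples with a repeated entry. We conclude by (C1) and (C2).
\end{proof}

\section{The moduli space as a quotient}\label{sec:moduli}

From now on we assume that $\alpha - c_1(K_X)$ is ample. By Kodaira vanishing, line bundles of class $\alpha$ have no higher cohomology. By cohomology and base change \cite[Theorem~III.12.11]{Har77}, the pushforward of $\cP$ is then an algebraic vector bundle
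\[
    W \lra \Pic^\alpha(X)
\]
with fibre $H^0(X,\cL)$ over $[\cL]$. Let $W^\circ \subset W$ be the set of non-singular sections. It is Zariski open because $X$ is projective.

\begin{definition}
The \emph{moduli space of smooth hypersurfaces of class $\alpha$} is $\Mhyp^\alpha = W^\circ/\bC^\times$, with the analytic topology.
\end{definition}

This is the model used in \cite{Aum23}. It agrees with the locus in the Hilbert scheme because $\bP(W)$ represents the functor of effective divisors of class $\alpha$ \cite[Section~8.2]{BLR90}.

Pulling $W$ back along the covering $A \to \Pic^\alpha(X)$ gives
\[
    V = \{ (a,s) \mid a \in A,\ s \in H^0(X,\cL_a) \}.
\]
This is a holomorphic vector bundle over a vector space, hence a contractible complex manifold. Let $r$ be its complex dimension, and $V^\circ \subset V$ the set of non-singular sections. The group $G$ acts by $g \cdot (a,s) = (g \cdot a, gs)$, and $V/\Lambda = W$ by Lemma~\ref{lem:picard}(ii). Therefore
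\begin{equation}\label{eq:principal-algebraic}
    V^\circ \lra \Mhyp^\alpha
\end{equation}
is a principal $G$-bundle.

\section{Statement of the theorem}\label{sec:statement}

\subsection{The space of continuous sections}

We regard a continuous section of $\bP(J^1\cO_X)$ as a topological line subbundle $\ell \subset J^1\cO_X$. Let $\Gammacon^\alpha(\bP(J^1\cO_X))$ be the space of those with $c_1(\ell^\vee) = \alpha$, in the compact-open topology. Put
\[
    E = J^1\cO_X \otimes L = L \oplus (\Omega^1_X \otimes L),
\]
a smooth complex vector bundle of rank $n+1$. Let $\Gamma$ be the Banach space of its continuous sections, with a supremum norm. Let $\Gamma^\circ \subset \Gamma$ be the open subset of sections with no zero.

\begin{lemma}[Compare \cite{CS84}]\label{lem:principal}
Projectivisation is a principal $\cG$-bundle
\[
    \Gamma^\circ \lra \Gammacon^\alpha(\bP(J^1\cO_X)).
\]
\end{lemma}

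\begin{proof}
A point of $\Gamma^\circ$ is an embedding of bundles $L^\vee \to J^1\cO_X$, and its projectivisation is its image. The fibre over $\ell$ is thus the set of isomorphisms $L^\vee \cong \ell$. It is non-empty exactly when $c_1(\ell^\vee) = \alpha$, and it is then a $\cG$-torsor. Choose a Hermitian metric on $J^1\cO_X$. Composing a given isomorphism $L^\vee \cong \ell_0$ with the orthogonal projection $\ell_0 \to \ell$ gives a continuous local section, hence a trivialisation, for $\ell$ near $\ell_0$.
\end{proof}

The fibres of $E \setminus 0$ are $2n$-connected, so $\Gamma^\circ$ is path connected. Hence $\Gammacon^\alpha(\bP(J^1\cO_X))$ is a single path component of the space of all sections.

\subsection{The jet map}

Choose splittings of~\eqref{eq:jet-sequence} for the line bundles in the family $\cP$, continuously over $\Pic^\alpha(X) \times X$. They identify each $\bP(J^1\cL)$ with $\bP(J^1\cO_X)$. Projectivising the jet of a non-singular section thus defines
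\[
    j^1 \colon \Mhyp^\alpha \lra \Gammacon^\alpha(\bP(J^1\cO_X)).
\]
The possible choices form an affine space, so the homotopy class of $j^1$ does not depend on them. We use the splittings given by the connections $\nabla_a$, which descend to $\cP$ by~\eqref{eq:gauge}. Then $j^1$ is induced by the $G$-equivariant map
\[
    j \colon V \lra \Gamma, \qquad j(a,s) = (s,\nabla_a s).
\]
Note that $j(v)(x)$ is smooth in $(v,x)$, and that $V^\circ = j^{-1}(\Gamma^\circ)$.

\begin{theorem}\label{thm:main}
Let $X$ be a connected smooth projective complex variety, and let $\alpha \in \NS(X)$ have $\alpha - c_1(K_X)$ ample. Put $m = \lfloor d(X,\alpha)/2 \rfloor$. Then
\[
    j^1 \colon \Mhyp^\alpha \lra \Gammacon^\alpha(\bP(J^1\cO_X))
\]
is homology $m$-connected. In particular, it is an isomorphism on $H_i(-;\bZ)$ for $i < \frac{d(X,\alpha)-1}{2}$.
\end{theorem}

\section{Proof of the theorem}\label{sec:proof}

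There is nothing to prove if $m<0$, so we assume $m \geq 0$. The theorem follows from its analogue before taking quotients.

\begin{proposition}\label{prop:upstairs}
The map $j \colon V^\circ \to \Gamma^\circ$ is homology $m$-connected.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Proposition~\ref{prop:upstairs}]
Consider the commutative square
\[
\begin{tikzcd}
EG \times_G V^\circ \arrow[r] \arrow[d] & EG \times_G \Gamma^\circ \arrow[d] \\
\Mhyp^\alpha \arrow[r, "j^1"] & \Gammacon^\alpha(\bP(J^1\cO_X)).
\end{tikzcd}
\]
By~\eqref{eq:principal-algebraic} and Lemma~\ref{lem:principal}, the vertical maps are fibre bundles with fibres $EG$ and $EG \times_G \cG$. Both fibres are contractible, the second by Lemma~\ref{lem:picard}(i), so the vertical maps are weak equivalences. The top map is a map of bundles over $BG$ which is $j$ on each fibre. It is homology $m$-connected by the relative Serre spectral sequence.
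\end{proof}

The rest of this section proves Proposition~\ref{prop:upstairs}.

\subsection{Half-spaces}

For a real affine subspace $B \subset \Gamma$, put
\[
    Y(B) = V \times B \times [0,\infty), \qquad \sigma(v,b,t) = j(v) + tb \in \Gamma.
\]
We apply Definition~\ref{def:multiple} with $Z_y$ the zero set of $\sigma(y)$, and obtain spaces $Y(B)^\circ$ and $Y(B)_p$. We write $\partial Y(B)^\circ = V^\circ \times B \times \{0\}$ for the part of $Y(B)^\circ$ where $t=0$. If $B$ is finite-dimensional, then $Y(B)^\circ$ is an oriented manifold with this boundary, of dimension
\[
    N = 2r + \dim B + 1.
\]
The following observation is the heart of the proof.

\begin{lemma}\label{lem:half-space}
If $B$ is finite-dimensional and $0 \leq p \leq m$, then $H^*_c(Y(B)_p;\bZ^\pm)=0$.
\end{lemma}

\begin{proof}
The fibre of the projection $Y(B)_p \to A \times B \times \UConf_p(X)$ over $(a,b,S)$ is
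\[
    \big\{ (s,t) \in H^0(X,\cL_a) \times [0,\infty) \ \big|\ j(a,s)|_S = -t\,b|_S \big\}.
\]
By (J1), there is a section $s_1$ with $j(a,s_1)|_S = -b|_S$. The map $(s,t) \mapsto (s - ts_1,t)$ identifies the fibre with the product of a vector space and $[0,\infty)$. The system $\bZ^\pm$ is constant on the fibre, so the lemma follows from (C4) and (C2).
\end{proof}

\subsection{Two dimension counts}

It remains to control the sections with more than $m$ zeros. We use Bertini's theorem where $t=0$, and Sard's theorem where $t>0$. For $T \subset V$, let $T_p$ be the space of pairs $(v,S)$ with $v \in T$ and $S$ a set of $p$ singular points of $v$.

\begin{lemma}\label{lem:bertini}
There is a closed analytic subset $T \subset V$, disjoint from $V^\circ$ and containing every section with more than $m$ singular points, such that
\[
    \dim_\bC T_p \leq r-m-1 \quad \text{for } 0 \leq p \leq m.
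\]
\end{lemma}

\begin{proof}
As $V \to W$ is a covering, it suffices to find such a subset of the variety $W$, where we use the same notation. Let $C \subset W$ be the set of sections with more than $m$ singular points. The sets $C$ and $C_p$ are constructible by Chevalley's theorem.

Fix $[\cL] \in \Pic^\alpha(X)$ and $S \in \UConf_m(X)$. By (J1), the sections of $\cL$ that are singular along $S$ form a linear subspace of codimension $m(n+1)$. By (J2), this linear system has no base point on $X \setminus S$. Its general member therefore has no singular point on $X \setminus S$, by Bertini's theorem \cite[Corollary~III.10.9 and Remark~III.10.9.2]{Har77}, and so is not in $C$. Letting $[\cL]$ and $S$ vary gives
\[
    \dim_\bC C_m \leq r + mn - m(n+1) - 1 = r-m-1.
\]
For $p \leq m$, any $p$ singular points of a section in $C$ lie in a set of $m$ singular points, and such a set has finitely many subsets. The same bound thus holds for $C_p$, and in particular for $C_0 = C$.

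Let $T$ be the Zariski closure of $C$. It misses $W^\circ$ and has the same dimension as $C$. The projection $T_p \setminus C_p \to T$ has finite fibres, so the bound holds for $T_p$ as well.
\end{proof}

\begin{definition}
A finite-dimensional affine subspace $B \subset \Gamma$ is \emph{generic} if, for every $p$, the part of $Y(B)_p$ where $t>0$ is a manifold of dimension $N-2p$. In particular, this part is empty when $2p>N$.
\end{definition}

\begin{lemma}\label{lem:sard}
Let $U \subset \Gamma$ be a finite-dimensional real vector space of smooth sections. There are sections $w$ of arbitrarily small norm such that $w+U$ is generic.
\end{lemma}

\begin{proof}
Let $N = 2r + \dim U + 1$ and fix an integer $k > N/2$. Embed $X$ smoothly in a Euclidean space, and choose finitely many smooth sections spanning every fibre of $E$. Let $Q$ be the span of their products with the polynomials of degree less than $k$. It is finite-dimensional. By polynomial interpolation, $Q \to \bigoplus_{x \in S} E_x$ is onto whenever $|S| \leq k$.

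For $p \leq k$, the formula
\[
    (w,v,u,t,S) \longmapsto \big( j(v) + t(w+u) \big)\big|_S \in \bigoplus_{x \in S} E_x
\]
defines a smooth section of a vector bundle of real rank $2p(n+1)$ over
\[
    Q \times V \times U \times (0,\infty) \times \UConf_p(X).
\]
Its derivative in $w$ is onto, so it is transverse to the zero section. By Sard's theorem, in the form of parametric transversality \cite[Chapter~2, \S3]{GP74}, for almost every $w \in Q$ it remains transverse when $w$ is held fixed, for all $p \leq k$. The zero set is then a manifold of dimension $N + 2pn - 2p(n+1) = N-2p$. It is empty for $p=k$, and hence also for all $p>k$.
\end{proof}

\subsection{The vanishing of the relative homology}

\begin{lemma}\label{lem:vanishing}
If $B$ is generic, then $H_i(Y(B)^\circ,\partial Y(B)^\circ) = 0$ for $i \leq m$.
\end{lemma}

\begin{proof}
Take $T$ as in Lemma~\ref{lem:bertini}, and consider the open subset
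\[
    Y = Y(B) \setminus (T \times B \times \{0\}).
\]
We have $Y^\circ = Y(B)^\circ$. For $y \in Y$, the set $Z_y$ is finite: it has at most $m$ points if $t=0$, and at most $N/2$ if $t>0$. By (C4) and Lemma~\ref{lem:incl-excl}, it suffices to show that
\[
    H^q_c(Y_p;\bZ^\pm) = 0 \quad \text{whenever } p+q \geq N-m.
\]

Suppose that $p>m$. Then $t>0$ on $Y_p$, which is therefore a manifold of dimension $N-2p$. Since $q \geq N-m-p > N-2p$, the group vanishes by (C3).

Suppose that $p \leq m$, so that $q \geq N-2m$. The space $Y_p$ is the complement of the closed subset $T_p \times B \times \{0\}$ in $Y(B)_p$. By (C1), there is an exact sequence
\[
    H^{q-1}_c(T_p \times B;\bZ^\pm) \lra H^q_c(Y_p;\bZ^\pm) \lra H^q_c(Y(B)_p;\bZ^\pm).
\]
The last group vanishes by Lemma~\ref{lem:half-space}. By the K\"unneth formula, the first is $H^{q-1-\dim B}_c(T_p;\bZ^\pm)$. It vanishes by (C3), because
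\[
    q-1-\dim B \geq 2r-2m > \dim_\bR T_p. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upstairs}]
The map $j$ is the composite
\[
    V^\circ \lra \partial Y(\Gamma)^\circ \lra Y(\Gamma)^\circ \overset{\sigma}{\lra} \Gamma^\circ,
\]
where the first map is $v \mapsto (v,0,0)$ and the second is the inclusion. The first map is a homotopy equivalence, since $\partial Y(\Gamma)^\circ \cong V^\circ \times \Gamma$.

The third map is a homology isomorphism. Indeed, $(v,b,t) \mapsto (v, j(v)+tb, t)$ is a homeomorphism from the part $\{t>0\}$ of $Y(\Gamma)^\circ$ onto $V \times \Gamma^\circ \times (0,\infty)$, and $V$ is contractible. Moreover, slightly increasing $t$ moves any compact subset of $Y(\Gamma)^\circ$ into $\{t>0\}$ without leaving $Y(\Gamma)^\circ$. Hence $H_*(Y(\Gamma)^\circ,\{t>0\}) = 0$.

It remains to show that $H_i(Y(\Gamma)^\circ,\partial Y(\Gamma)^\circ)=0$ for $i \leq m$. We use Schauder's finite-dimensional approximation. A relative cycle is supported on a compact set $K \subset Y(\Gamma)^\circ$. Choose $\varepsilon>0$ such that $(v,b',t) \in Y(\Gamma)^\circ$ whenever $(v,b,t) \in K$ and $\|b'-b\| < 2\varepsilon$. Smooth sections are dense in $\Gamma$, so the projection of $K$ to the factor $\Gamma$ is covered by open $\varepsilon$-balls around finitely many smooth sections $u_1,\dots,u_l$. Let $\varphi_1,\dots,\varphi_l$ be a subordinate partition of unity, and let $U$ be the real span of the $u_k$. By Lemma~\ref{lem:sard}, there is a $w$ with $\|w\|<\varepsilon$ such that $B = w+U$ is generic. For $(v,b,t) \in K$, the section
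\[
    b' = w + \sum_k \varphi_k(b)\,u_k \in B
\]
depends continuously on $b$ and satisfies $\|b'-b\|<2\varepsilon$. The straight line from $(v,b,t)$ to $(v,b',t)$ stays in $Y(\Gamma)^\circ$ and preserves $t$. The class of our cycle therefore comes from $H_i(Y(B)^\circ,\partial Y(B)^\circ)$, which is zero by Lemma~\ref{lem:vanishing}.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:upstairs} applies unchanged when $A$ and $\Pic^\alpha(X)$ are replaced by a point and $V = W = H^0(X,\cL)$, for a single $d$-jet ample line bundle $\cL$ and $m = \lfloor d/2 \rfloor$. It thus also reproves \cite[Corollary~8.1]{Aum25}, the h-principle on which the original argument rests.
\end{remark}

\end{document}
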